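# Gorenstein polymatroids: classification and minimal obstructions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hibi, Lasoń, Matsuda, Michałek and Vodička classified the simple graphs with Gorenstein base ring, and Lasoń and Michałek extended this to all matroids. We classify all discrete polymatroids with Gorenstein base ring, which is the generality in which Herzog and Hibi raised the problem. We also determine the minimal non-Gorenstein singularities of the associated projective toric varieties. For matroids this gives a new criterion that only counts connected components. Finally, we characterize the nearly Gorenstein base rings and show that they are level. These results prove a conjecture of Hallam and Machacek and a conjecture of Hibi and Seyed Fakhari.

## 1. Introduction

Let $E$ be a finite set. For $S\subseteq E$ write $\bar S$ for its complement, $e_S$ for its indicator vector, and $x(S)=\sum_{i\in S}x_i$. A subset is *nontrivial* if it is neither $\emptyset$ nor $E$. Between vectors, $\equiv$ means equality modulo the all-ones vector. For a set function $h$ put
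$$P(h)=\{x\in\mathbb R^E:\ x(E)=h(E),\ \ x(S)\le h(S)\text{ for all }S\subseteq E\}.$$

In this paper a *polymatroid* is a submodular function $f:2^E\to\mathbb Z$ with $f(\emptyset)=0$. We do not require monotonicity, since it can be achieved by a lattice translation of $P(f)$. The *base ring* $R_f$ is the standard graded algebra over a field generated by the monomials $t^xs$ with $x\in P(f)\cap\mathbb Z^E$. Put $\mathcal X_f=\operatorname{Proj}R_f$. We call $f$ *$\delta$-Gorenstein* if the canonical module of $R_f$ is generated by one element, of degree $\delta$.

A set $S$ is a *separator* if $f(S)+f(\bar S)=f(E)$. The minimal nonempty separators are the *components* of $f$. They form a partition $\pi(f)$ of $E$ with $c(f)$ parts, and $f$ is *connected* if $c(f)=1$. We write $f|S$ for restriction, $f\setminus S=f|\bar S$, and $(f/S)(T)=f(S\cup T)-f(S)$ for $T\subseteq\bar S$.

Section 2 reduces our questions to connected $f$ with $|E|\ge2$. For such $f$ define
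$$\nu(S)=\sum_{C\in\pi(f|S)}c(f/C),\qquad \nu^*(S)=\sum_{D\in\pi(f/S)}c(f\setminus D).$$
Both functions vanish on $\emptyset$ and $E$ and are positive elsewhere. The sets $A$ with $\nu(A)=1$ are the nontrivial sets with $f|A$ and $f/A$ connected. They index the facets of $P(f)$, so we call them *facet sets* and denote their family by $\mathcal A(f)$.

### Previous results

Herzog and Hibi [HH] raised the problem of classifying the discrete polymatroids with Gorenstein base ring. They described it as "quite difficult" and solved it for generic polymatroids. Other known cases are:

- polymatroids of Veronese type [DH] and some further special classes [Şt, Lu];
- graphic matroids of simple graphs [HLMMV] and of multigraphs [Kö];
- all matroids, by Lasoń and Michałek [LM].

The last is the strongest previous classification that I know of. It constructs the Gorenstein matroids from set families with intersection properties. It treats $\delta=2$ and $\delta>2$ separately, and the second case involves an additional contraction of ears.

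Hallam and Machacek [HM] studied braid cones, which are the local models of $\mathcal X_f$. They conjectured that $\mathbb Q$-Gorenstein braid cones are Gorenstein. They proved this for posets of length one and for posets with a minimum or a maximum.

Hall, Kölbl, Matsushita and Miyashita [HKMM] characterized the nearly Gorenstein $0/1$-polytopes with the integer decomposition property, which covers matroids. Hibi and Seyed Fakhari [HS] conjectured that nearly Gorenstein implies level for $G$-polytopes, a class of polymatroid independence polytopes attached to graphs $G$. They proved this for complete and complete bipartite graphs.

### New results

Let $\delta\ge1$. A *$\delta$-family* on $E$ is a family $\mathcal A$ of nontrivial subsets such that:

1. if $A,B\in\mathcal A$, $A\cap B\ne\emptyset$ and $A\cup B\neq E$, then $A\cap B,\ A\cup B\in\mathcal A$;
2. for all distinct $i,j\in E$, some member contains $i$ but not $j$;
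3. some $v\in\mathbb Z^E$ satisfies $\delta\mid v(E)$ and $\delta\mid v(A)+1$ for all $A\in\mathcal A$.

**Theorem A (classification).** *Let $|E|\ge 2$ and $\delta\ge1$. The map $f\mapsto\mathcal A(f)$ is a bijection from the connected $\delta$-Gorenstein polymatroids on $E$, up to lattice translation, to the $\delta$-families on $E$. Its inverse is given by*
$$f(S)=\frac{v(S)+\mu(S)}{\delta},$$
*where $v$ is any vector as in condition 3, and $\mu(S)$ is the least $k\geq 0$ such that $e_S\equiv e_{A_1}+\dots+e_{A_k}$ with all $A_i\in\mathcal A$.*

Like the classification in [LM], this is a parametrization by set families rather than a list of gluing operations. For $\delta=1$ condition 3 is vacuous, and the theorem classifies the reflexive generalized permutohedra.

Next let $\Pi$ be a finite connected poset. Connectivity always refers to the comparability graph. The *braid cone* $\sigma(\Pi)\subseteq\mathbb R^\Pi/\mathbb Re_\Pi$ is the cone of order-preserving functions. We call $\Pi$ *Gorenstein* or *$\mathbb Q$-Gorenstein* if the affine toric variety of $\sigma(\Pi)$ is so.

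A *contraction* of $\Pi$ is a partition into connected blocks such that the induced relation between distinct blocks is acyclic. It is a poset under the transitive closure of that relation. The following posets are called *obstructions*:

- $K_{p,q}$, an antichain of size $p$ entirely above an antichain of size $q$, for $p,q\ge2$ and $p\ne q$;
- $T_{p,q}$, three antichains of sizes $p,2,q$, each entirely above the next, for $p,q\ge1$ and $p+q\ge3$.

The normal cone of every face $F$ of $P(f)$ is the braid cone of a poset $\Pi_F$, as recalled in Section 3.

**Theorem B (minimal obstructions).** *For a connected poset $\Pi$ the following are equivalent: $\Pi$ is Gorenstein; $\Pi$ is $\mathbb Q$-Gorenstein; no contraction of $\Pi$ is an obstruction.*

*For connected $f$, the irreducible components of the non-Gorenstein locus of $\mathcal X_f$ correspond to the faces $F$ for which $\Pi_F$ is an obstruction. Near a general point of each component, $\mathcal X_f$ is the product of a torus and a variety of nonsquare matrices of rank at most one.*

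This proves the conjecture of [HM] and classifies all Gorenstein braid cones. It also leads to a criterion for matroids that involves neither $\delta$ nor a weight function.

**Theorem C (matroids).** *For a connected matroid $M$ on at least two elements the following are equivalent.*

1. *The base ring of $M$ is Gorenstein.*
2. *$\mathcal X_M$ is $\mathbb Q$-Gorenstein.*
3. *For every $S\subseteq E$,*
$$\sum_{C\in\pi(M|S)}c(M/C)=\sum_{D\in\pi(M/S)}c(M\setminus D).$$
4. *No face $F$ of the base polytope has $\Pi_F\cong K_{p,q}$ with $p,q\geq2$ and $p\ne q$.*

*In this case $M$ is $\delta$-Gorenstein, where $\delta=c(M/i)+c(M\setminus i)$ for every $i\in E$.*

Let $\omega$ be the canonical module of $R_f$. The ring is *nearly Gorenstein* if $\omega\,\omega^{-1}$ contains the graded maximal ideal. It is *level* if $\omega$ is generated in one degree.

**Theorem D (nearly Gorenstein rings).** *Let $f$ be connected, with $|E|\ge2$. Then $R_f$ is nearly Gorenstein if and only if, for some integer $a$, both $af-\nu$ and $\nu-(a-1)f$ are submodular.*

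*Every nearly Gorenstein base polytope or independence polytope of a discrete polymatroid is level. In particular, the conjecture of [HS] holds for all graphs.*

## 2. Preliminaries

We use the following standard facts, going back to Edmonds; see [Fu2] and [Sc, Chapters 44 and 46]. A set $S$ is *tight* at $x\in P(f)$ if $x(S)=f(S)$.

**(P1)** $P(f)$ is a lattice polytope. For every chain of subsets there is a vertex at which all its members are tight.

**(P2)** For polymatroids $h_1,h_2$, every lattice point of $P(h_1+h_2)$ is the sum of a lattice point of $P(h_1)$ and a lattice point of $P(h_2)$. In particular $R_f$ is the normal semigroup ring of the cone over $P(f)$.

**(P3)** $P(f)$ is the product of the polytopes of its components and has dimension $|E|-c(f)$. The face $P_S$ on which $S$ is tight equals $P(f|S)\times P(f/S)$.

We also use a theorem of Fujishige [Fu1], [Fu2, Theorem 2.5].

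**(P4)** Let $\mathcal A$ be a family of nontrivial sets satisfying condition 1 in the definition of a $\delta$-family. Let $b:\mathcal A\to\mathbb Z$ satisfy $b(A\cap B)+b(A\cup B)\le b(A)+b(B)$ for the pairs in that condition, and let $r\in\mathbb Z$. If
$$P=\{x:\ x(E)=r,\ \ x(A)\le b(A)\text{ for all }A\in\mathcal A\}$$
is nonempty, then $S\mapsto\sup_{x\in P}x(S)$ is submodular, with values in $\mathbb Z\cup\{+\infty\}$.

**Reduction to the connected case.** If $P(f)$ is a point, then $R_f$ is a polynomial ring. Otherwise $f$ is $\delta$-Gorenstein if and only if each component with at least two elements is. This follows from (P3) and the product lemma in [HLMMV, §1]. So Theorem A classifies all Gorenstein polymatroids.

Moreover, every base polytope is lattice isomorphic to a connected one. Choose one element from each component and merge the chosen elements by adding their coordinates. This loses no information, because the coordinate sum on each component is fixed. The image is the base polytope of $S\mapsto f(\text{preimage of }S)$, and this polymatroid is connected by the dimension formula.

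Finally, the independence polytope $\{x\ge0: x(S)\le\rho(S)\text{ for all }S\}$ of a monotone polymatroid $\rho$ is lattice isomorphic to a base polytope. Add the coordinate $x_0=\rho(E)-x(E)$, and put $f(S)=\rho(S)$ and $f(S\cup\{0\})=\rho(E)$ for $S\subseteq E$.

From now on $f$ is connected and $|E|\ge2$.

## 3. Braid cones and the function $\nu$

### 3.1 Posets

Let $\Pi$ be a connected poset. An *upset* is an upward closed subset. A *bond* is a nontrivial upset $A$ such that $A$ and $\bar A$ are both connected. We use the standard description of the faces of $\sigma(\Pi)$; see [PRW, Proposition 3.5] and [HM, §2].

- The cone is pointed and full-dimensional, and it is generated by the indicator vectors of upsets. Its primitive ray generators are the $e_A$ with $A$ a bond.
- Its faces are the cones of the contractions of $\Pi$, viewed as cones of functions constant on blocks. Hence the bonds of a contraction are the bonds of $\Pi$ that are unions of blocks.
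- For an upset $V$, the smallest face containing $e_V$ is obtained by contracting the components of $V$ and of $\bar V$.

A *labeling* is a function $\varphi:\Pi\to\mathbb Q$ with $\varphi(\Pi)=0$ and $\varphi(A)=1$ for every bond $A$. By the usual toric criterion, $\Pi$ is $\mathbb Q$-Gorenstein exactly when it has a labeling, and Gorenstein exactly when it has an integer labeling [HM, §2].

For $V\subseteq\Pi$ let $\pi(V)$ be its set of components and $c(V)=|\pi(V)|$. For an upset $V$ put
$$\nu(V)=\sum_{C\in\pi(V)}c(\bar C),\qquad \nu^*(V)=\sum_{D\in\pi(\bar V)}c(\bar D).$$

**Lemma 1.**

(a) *If $C$ is a nonempty connected upset and $D$ is a component of $\bar C$, then $\bar D$ is a bond.*

(b) *For every upset $V$, the vector $e_V$ is congruent to a sum of $\nu(V)$ bond vectors, and also to a sum of $\nu^*(V)$ bond vectors.*

(c) *Suppose the upset $V$ is a union of blocks of a contraction with a labeling $\psi$. Then every expression of $e_V$ as a sum of bond vectors has exactly $\psi(V)$ terms. In particular $\psi(V)=\nu(V)=\nu^*(V)$.*

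*Proof.* (a) The set $D$ is a connected downset. Every component of $\bar C$ is adjacent to $C$, so $\bar D$ is connected.

(b) We have $e_V=\sum_{C\in\pi(V)}e_C$ and $e_C\equiv\sum_{D\in\pi(\bar C)}e_{\bar D}$. The second expression follows by reversing the order.

(c) The vector $e_V$ lies in the face given by the contraction, so all the summands lie in this face. They are therefore bonds of the contraction, and $\psi$ takes the value $1$ on each. ∎

**Corollary 2.** *Every labeling is integer valued. Hence $\mathbb Q$-Gorenstein posets are Gorenstein.*

*Proof.* Apply Lemma 1(c) to $\Pi$ itself. It gives $\varphi(z)=\nu(\Pi_{\ge z})-\nu(\Pi_{>z})\in\mathbb Z$. ∎

### 3.2 Polymatroids

Let $F$ be a nonempty face of $P(f)$. By submodularity, the sets tight on all of $F$ are closed under union and intersection. They are therefore the upsets of a poset $\Pi_F$ whose elements are the blocks of a partition of $E$.

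The indicator vectors of these sets generate the normal cone of $F$, so this cone is $\sigma(\Pi_F)$. It is pointed, so $\Pi_F$ is connected. The contractions of $\Pi_F$ are the posets $\Pi_{F'}$ with $F'\supseteq F$. For a vertex, all blocks are singletons.

Suppose $S$ is tight on $F$. The smallest face of $\sigma(\Pi_F)$ containing $e_S$ is the normal cone of $P_S$. By (P3), its linear span consists of the functions constant on the components of $f|S$ and $f/S$. Comparing with §3.1, these components are exactly the components of $S$ and $\bar S$ in $\Pi_F$. This holds for every tight set. So the two definitions of $\nu$ agree, as do those of $\nu^*$, and the bonds of $\Pi_F$ are the facet sets tight on $F$.

**Lemma 3.** *The monomials of degree $k$ in $\omega$ correspond to the lattice points of $P(kf-\nu)$. Those in $\omega^{-1}$ correspond to the lattice points of $P(kf+\nu)$.*

*Moreover, $f$ is $\delta$-Gorenstein if and only if some $v\in\mathbb Z^E$ satisfies*
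$$v(E)=\delta f(E),\qquad \delta f(A)-v(A)=1\quad\text{for all }A\in\mathcal A(f).\tag{1}$$
*In that case $\delta f(S)-v(S)=\nu(S)$ for every $S\subseteq E$.*

*Proof.* The cone over $P(f)$ spans the lattice $\{(y,k)\in\mathbb Z^E\times\mathbb Z: y(E)=kf(E)\}$. Put $\ell_S(y,k)=kf(S)-y(S)$. The facets of the cone are given by the forms $\ell_A$ with $A\in\mathcal A(f)$. These forms are primitive, since $\ell_A(e_j-e_i,0)=1$ for $i\in A$ and $j\notin A$.

By the Danilov–Stanley theorem, $\omega$ is spanned by the monomials with all $\ell_A\ge1$. Its inverse is spanned by those with all $\ell_A\ge-1$; see [HKMM, §2.2]. The divisorial ideal $\omega$ is principal exactly when some lattice point has all $\ell_A=1$. This is condition (1).

Given $S$, choose a vertex $x$ at which $S$ is tight. By Lemma 1(b), $e_S\equiv\sum_{i=1}^{\nu(S)}e_{A_i}$, where the $A_i$ are facet sets tight at $x$. Pair this relation with $kx-y$, which has coordinate sum zero. We obtain
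$$\ell_S=\ell_{A_1}+\dots+\ell_{A_{\nu(S)}}.$$
Thus, for $\varepsilon=\pm1$, we have $\ell_A\ge\varepsilon$ for all facet sets $A$ if and only if $\ell_S\ge\varepsilon\nu(S)$ for all $S$. The same holds with equalities. ∎

The last identity of the lemma extends the equality $(\heartsuit)_\delta$ of [HLMMV].

## 4. Proof of Theorem A

**The family $\mathcal A(f)$ is a $\delta$-family.** Let $f$ be $\delta$-Gorenstein, and take $v$ as in (1). Then condition 3 holds. Condition 2 holds because otherwise $P(f)$ would be unbounded in a direction $e_i-e_j$.

For condition 1 we argue as Lasoń and Michałek do for matroids. By Lemma 3, $\nu=\delta f-v$ is submodular. For facet sets $A,B$ this gives
$$\nu(A\cap B)+\nu(A\cup B)\le2.$$
If $A\cap B$ and $A\cup B$ are nontrivial, both terms are at least $1$. So both equal $1$.

**Injectivity.** By (1),
$$\delta P(f)-v=\{y:\ y(E)=0,\ \ y(A)\le1\text{ for all }A\in\mathcal A(f)\}.\tag{2}$$
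Hence $\delta$ and $\mathcal A(f)$ determine $P(f)$ up to translation. A translation between two lattice polytopes is integral.

**Surjectivity.** Let $\mathcal A$ be a $\delta$-family with vector $v$. Put $r=v(E)/\delta$ and $b(A)=(v(A)+1)/\delta$. These are integers, and the inequalities required in (P4) hold with equality. The polyhedron $P$ of (P4) contains $v/\delta$. So $f(S)=\sup_{x\in P}x(S)$ is submodular with values in $\mathbb Z\cup\{+\infty\}$.

The sets on which $f$ is finite are closed under union and intersection, and they include $\mathcal A$. By condition 2, every singleton is an intersection of members of $\mathcal A$. So $f$ is finite everywhere. Thus $f$ is a polymatroid, and $P=P(f)$ because $f\le b$ on $\mathcal A$.

The point $v/\delta$ satisfies all the defining inequalities strictly. Hence $\dim P=|E|-1$, and $f$ is connected.

Each facet of $P$ is given by one of the defining inequalities, and distinct nontrivial sets span distinct rays modulo $e_E$. Therefore $\mathcal A(f)\subseteq\mathcal A$, and $f=b$ on $\mathcal A(f)$. So (1) holds and $f$ is $\delta$-Gorenstein. For $A\in\mathcal A$, Lemma 3 now gives
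$$1\le\nu(A)=\delta f(A)-v(A)\le\delta b(A)-v(A)=1.$$
Thus $\mathcal A(f)=\mathcal A$.

**The rank formula.** Lemma 1(b) gives $\mu\le\nu$. Conversely, if $e_S\equiv e_{A_1}+\dots+e_{A_k}$, then $y(S)\le k$ on the polytope (2). The maximum of $y(S)$ on that polytope is $\delta f(S)-v(S)=\nu(S)$. Hence $\mu=\nu=\delta f-v$. ∎

**Examples.**

- The polytope of a $\delta$-family is a translate of a matroid polytope exactly when every coordinate has width one. This means $\mu(\{i\})+\mu(E\setminus\{i\})=\delta$ for all $i$.
- The family of all nontrivial sets is a $1$-family. So is the family of all nontrivial arcs of a cyclically ordered set.
- Let $\delta\ge2$ and let $Z$ be any nonempty poset. Let $E$ consist of elements $a_1,\dots,a_\delta$ and disjoint sets $E_z$, for $z\in Z$, whose sizes are positive multiples of $\delta$. Take all singletons and all sets $\{a_1\}\cup\bigcup_{z\in V}E_z$ with $V$ an upset of $Z$. This is a $\delta$-family with $v=-e_E$. It does not give a matroid, since $x_{a_1}$ ranges from $-|E|/\delta$ to $0$.

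## 5. Proof of Theorem B

The form of the theorem was suggested by the characterization, through excluded subdigraphs, of the digraphs whose directed cycles can all be given weight one [Se, BCS]. The proof does not use that result.

Corollary 2 gives the first equivalence. A labeling induces a labeling of every contraction, by summing over blocks. So contractions of Gorenstein posets are Gorenstein.

No obstruction has a labeling. Indeed, a labeling would take the value $1$ on each maximal element and $-1$ on each minimal element. For $K_{p,q}$ its total would be $p-q\ne0$. In $T_{p,q}$, the top level together with one middle element is a bond, so each middle element would have label $1-p$. The total would be $2-p-q\ne0$.

The converse follows from the next proposition. A contraction is *proper* if some block has more than one element.

**Proposition 4.** *If $\Pi$ is not Gorenstein but all its proper contractions are, then $\Pi$ is an obstruction.*

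*Proof.* We write $V+a$ for $V\cup\{a\}$ and $V-a$ for $V\setminus\{a\}$. Given a chain of upsets from $\emptyset$ to $\Pi$, we may contract the components of any of its successive differences. This gives a contraction, since relations between different levels all point upwards.

**Step 1: $\Pi-z$ is connected for every $z$.** This is the gluing argument of [HM]. Suppose $\Pi-z=Y_1\sqcup Y_2$, with both parts nonempty and no comparabilities between them. The subposet $Y_1+z$ is the proper contraction obtained by making $Y_2+z$ one block, and symmetrically. Let $\varphi_i$ be a labeling of $Y_i+z$, extended by zero.

For a bond $A$ of $\Pi$, the side not containing $z$ is connected, so it lies in one part, say $Y_1$. Then $\varphi_1(A)=1$ and $\varphi_2(A)=0$. So $\varphi_1+\varphi_2$ is a labeling of $\Pi$, a contradiction.

It follows that $\{u\}$ is a bond for each maximal $u$, and $\Pi-w$ is a bond for each minimal $w$. Consequently:

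> **(∗)** If a maximal (minimal) element of $\Pi$ is a singleton block of a contraction, then any labeling of that contraction gives it the value $1$ (respectively $-1$).

Call a bond $X$ *large* if $|X|,|\bar X|\ge2$. In this case the contractions $\Pi/X$ and $\Pi/\bar X$, which make the indicated set one block, are proper. The bonds that are not large are the sets $\{u\}$ and $\Pi-w$ above.

**Step 2: the case without a three-element chain.** Let $\varphi$ be $1$ on maximal elements and $-1$ on minimal elements. For a large bond $X$, apply (∗) to $\Pi/\bar X$ and to $\Pi/X$. This gives $\varphi(X)=1$ and $\varphi(\bar X)=-1$. So if a large bond existed, we would have $\varphi(\Pi)=0$, and $\varphi$ would be a labeling. Hence there is no large bond.

Let $w$ be minimal. The upset $\Pi_{\ge w}$ is connected and has at least two elements. By Lemma 1(a), each component of its complement is a singleton, and hence a minimal element. So $w$ lies below every maximal element, and $\Pi=K_{p,q}$ for some $p,q\geq1$. Here $p\ne q$, since otherwise $\varphi$ is a labeling. Step 1 then forces $p,q\ge2$.

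**Step 3: the case with a three-element chain.** For any upset $V$, two elements of such a chain lie on the same side of $V$. So the contraction of the components of $V$ and $\bar V$ is proper, and Lemma 1(c) gives:

> **(∗∗)** For every upset $V$, every expression of $e_V$ as a sum of bond vectors has $\nu(V)$ terms.

In particular $\nu=\nu^*$.

We claim that there are an upset $U$ and distinct $a,b\notin U$, with $U+a$ and $U+b$ upsets, such that
$$\nu(U+a)+\nu(U+b)\ne\nu(U)+\nu(U+a+b).\tag{3}$$
Suppose not, and let $z$ be minimal in an upset $V$. Then $\nu(V)-\nu(V-z)$ is unchanged when another minimal element is deleted from $V$. Repeated deletions reduce $V$ to $\Pi_{\geq z}$, so the difference depends only on $z$. These differences sum to $\nu(V)$ over every upset $V$, so they form a labeling. This contradiction proves the claim.

Put $W=\Pi\setminus(U+a+b)$. Since $\nu=\nu^*$, the situation is symmetric under reversing the order and exchanging $U$ with $W$.

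Contract the components of $U$ and of $W$. The four sets in (3) are unions of blocks, so by Lemma 1(c) this contraction has no labeling. It is therefore not proper. Thus $U$ consists of maximal elements and $W$ of minimal elements. The elements $a$ and $b$ are incomparable.

By Step 1 and (∗∗), $\nu(U)=|U|$ and $\nu(U+a+b)=|W|$. Define $\varphi$ to be $1$ on $U$ and $-1$ on $W$, and put
$$\varphi(a)=\nu(U+a)-|U|,\qquad \varphi(b)=\nu(U+b)-|U|.$$
Then (3) says precisely that $\varphi(\Pi)\ne0$.

*(i) A bond $X$ containing exactly one of $a,b$ has $\varphi(X)=1$.* Say $a\in X$. Then
$$e_{U+a}\equiv e_X+\sum_{u\in U\setminus X}e_{\{u\}}+\sum_{w\in W\cap X}e_{\Pi-w}.$$
By (∗∗), $\nu(U+a)=1+|U\setminus X|+|W\cap X|$. This rearranges to $\varphi(X)=1$.

*(ii) If $X,Y$ are bonds with $a\in X\setminus Y$ and $b\in Y\setminus X$, then $X\setminus Y$ is an antichain.* Otherwise contracting the components of $X\setminus Y$ is proper. Let $\psi$ be a labeling of this contraction, in which $X$ and $Y$ are still bonds. By (∗), $\psi=\varphi$ on $X\cap Y$ and on $\overline{X\cup Y}$. Now apply the identity
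$$\theta(X)+\theta(Y)-\theta(\Pi)=\theta(X\cap Y)-\theta(\overline{X\cup Y})$$
to $\theta=\psi$ and to $\theta=\varphi$. By (i) we get $2=2-\varphi(\Pi)$, a contradiction.

*(iii) The same elements lie above $a$ and $b$, and the same elements lie below them.* Suppose $u>a$ but $u\not>b$. Let $Y$ be the complement of the component of $a$ in $\Pi\setminus\Pi_{\ge b}$. By Lemma 1(a), $Y$ is a bond containing $b$ and avoiding $a$ and $u$. Exchanging $a$ and $b$ in this construction gives a bond $X$ containing $a$ but not $b$. Then $a<u$ both lie in $X\setminus Y$, contrary to (ii). The other cases follow by symmetry.

Let $U_0\subseteq U$ be the set of elements above $a$ and $b$, and $W_0\subseteq W$ the set of elements below them. Both are nonempty, because the middle element of a three-element chain must be $a$ or $b$.

*(iv) $U_0=U$ and $W_0=W$.* Suppose $u\in U\setminus U_0$. The set $C=U_0+a+b$ is a connected upset. Let $D$ be the component of $u$ in $\bar C$. It is a downset, and $u$ is not minimal because $\Pi$ is connected. So $|D|\ge2$, and $X=\bar D$ is a large bond.

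Applying (∗) to $\Pi/X$ gives $\varphi(D)=-1$. Next let $\psi$ be a labeling of $\Pi/D$. By (∗) it agrees with $\varphi$ on $X-a-b$. By Lemma 1(c) and (∗∗),
$$\psi(a)=\nu(U_0+a)-|U_0|=\nu(U+a)-|U|=\varphi(a),$$
and likewise $\psi(b)=\varphi(b)$. So $\varphi(X)=\psi(X)=1$ and $\varphi(\Pi)=0$, a contradiction. Hence $U_0=U$, and by symmetry $W_0=W$.

Thus $\Pi=T_{p,q}$ with $p,q\ge1$. The poset $T_{1,1}$ has the labeling $(1,0,0,-1)$, so $p+q\ge3$. ∎

**Corollary 5.** *A connected non-Gorenstein poset without a three-element chain has a contraction $K_{p,q}$ with $p,q\ge2$ and $p\ne q$.*

*Proof.* Take a smallest contraction that is non-Gorenstein and has no three-element chain. Steps 1 and 2 apply to it, because the contractions they use have no three-element chain either. In Step 1 they are subposets. In Step 2 the new block is maximal or minimal, and every other element remains maximal or minimal. ∎

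**The geometric statement.** The affine chart of $\mathcal X_f$ belonging to a face $F$ is the product of a torus and the toric variety of $\sigma(\Pi_F)$. By integrality of network flows, the semigroup of the latter variety is generated by the vectors $e_y-e_x$ with $y$ covering $x$.

For $K_{p,q}$ these vectors parametrize the $p\times q$ matrices of rank at most one.

For $T_{p,q}$, with levels $U$, $\{a,b\}$, $W$, put $d=e_a-e_b$. Put $g_u=e_u-e_a$ for $u\in U$ and $g_w=e_b-e_w$ for $w\in W$. Together these vectors form a lattice basis, and the generators are $g_z$ and $g_z+d$ for $z\in U\cup W$. So we obtain the $2\times(p+q)$ matrices of rank at most one.

The components of the non-Gorenstein locus correspond to the maximal faces $F$ with $\Pi_F$ non-Gorenstein. By Proposition 4, these posets are obstructions. Conversely, the matrix varieties above are smooth away from the origin, so every face whose poset is an obstruction is maximal in this sense. This completes the proof of Theorem B. ∎

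## 6. Proof of Theorem C

Let $r$ be the rank function of $M$. For a basis $B$, let $\Pi_B$ be the poset of the vertex $e_B$. If $i\in B$, then $\{i\}$ is tight at $e_B$, so $i$ is maximal. If $i\notin B$, then $E-i$ is tight, so $i$ is minimal. Hence $\Pi_B$ has no three-element chain. Statement 2 says that every $\Pi_B$ has a labeling $\varphi_B$.

**1 ⇒ 2.** With $v$ as in (1), take $\varphi_B=\delta e_B-v$.

**2 ⇒ 3.** Every $S$ is an upset of some $\Pi_B$. Lemma 1(c) gives $\nu(S)=\varphi_B(S)=\nu^*(S)$.

**3 ⇒ 4.** If $\Pi_F\cong K_{p,q}$ with $p,q\geq2$, then the union $S$ of its maximal blocks has $\nu(S)=p$ and $\nu^*(S)=q$.

**4 ⇒ 2.** Apply Corollary 5 to each $\Pi_B$.

**2 ⇒ 1.** Put
$$\alpha_i=c(M/i)=\nu(\{i\}),\qquad \beta_i=c(M\setminus i)=\nu^*(E-i).$$
By Lemma 1(c), $\varphi_B(i)=\alpha_i$ for $i\in B$, and $\varphi_B(i)=-\beta_i$ for $i\notin B$. Since $\varphi_B(E)=0$, we have
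$$\sum_{i\in B}(\alpha_i+\beta_i)=\beta(E)\qquad\text{for every basis }B.$$
So the linear form $\alpha+\beta$ is constant on the base polytope. That polytope has dimension $|E|-1$, so $\alpha+\beta=\delta e_E$ for an integer $\delta$. It follows that $\beta(E)=\delta r(E)$ and $\varphi_B=\delta e_B-\beta$.

For a facet set $A$, choose $B$ at which $A$ is tight. Then $\delta r(A)-\beta(A)=\varphi_B(A)=1$. Thus (1) holds with $v=\beta$. ∎

## 7. Proof of Theorem D

Write $R=R_f$. We first record an observation.

> **(†)** If $\omega_k\neq0$ and $(\omega^{-1})_{1-l}\ne0$ for some $k<l$, then $R$ is Gorenstein.

Indeed, the product of these two pieces is a nonzero subspace of $R_{k+1-l}$. This forces $k+1=l$ and $1\in\omega\,\omega^{-1}$, so $\omega$ is principal.

For an integer $a$ put $h_1=af-\nu$ and $h_2=\nu-(a-1)f$. Then $h_1+h_2=f$. By Lemma 3, the lattice points of $P(h_1)$ give the monomials of $\omega_a$, and those of $P(h_2)$ give the monomials of $(\omega^{-1})_{1-a}$. The idea of splitting the polytope into these two summands is from [HKMM], where such a splitting is shown to be necessary but, for general polytopes, not sufficient.

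**Sufficiency.** If $h_1$ and $h_2$ are submodular, (P2) gives $R_1=\omega_a\,(\omega^{-1})_{1-a}$. So $R$ is nearly Gorenstein.

**Necessity.** If $f$ is $\delta$-Gorenstein, take $a=\delta$. Then $h_1=v$ and $h_2=f-v$ are submodular.

Now suppose $R$ is nearly Gorenstein but not Gorenstein. Each monomial of degree one is the product of a monomial of $\omega$ and a monomial of $\omega^{-1}$. By (†), the first factor has the same degree $a$ in all these factorizations. So every vertex $x$ of $P(f)$ can be written as $x=y_1+y_2$ with $y_j\in P(h_j)$.

Given $S,T\subseteq E$, use (P1) to choose a vertex $x$ at which $S\cap T$ and $S\cup T$ are tight. Since $h_1+h_2=f$, both sets are tight for $y_j$ in $P(h_j)$. Therefore, for $j=1,2$,
$$h_j(S\cap T)+h_j(S\cup T)=y_j(S)+y_j(T)\le h_j(S)+h_j(T).$$

**Levelness.** Gorenstein rings are level, so let $R$ be nearly Gorenstein but not Gorenstein, with $a$ as above. By (†), $\omega_k=0$ for $k<a$. For $k\ge a$,
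$$kf-\nu=h_1+(k-a)f$$
is a sum of two polymatroids. Lemma 3 and (P2) give $\omega_k=\omega_aR_{k-a}$. So $\omega$ is generated in degree $a$.

By the reductions in Section 2, the same conclusion holds for disconnected polymatroids and for independence polytopes. These include all $G$-polytopes. ∎
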